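\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\e}{{\mathrm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cM}{{\mathcal M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Energy-dependent Liouville transformations]
{On energy-dependent Liouville transformations and exactly-solvable
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natanzon and Milson classified the potentials that are reduced to an
equation of hypergeometric type by an energy-independent change of
variables. This article shows that their list remains complete when the
change of variables is an arbitrary algebraic function of the energy. It
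also remains complete for meromorphic dependence on the energy, with no
restriction on growth, unless the target is one of Schwarz's polyhedral
equations, in which case every potential occurs. Corresponding results
are proved for Heun equations and for general equations with rational
coefficients.
\end{abstract}
\maketitle

\section{Introduction}
The classical exactly-solvable Schr\"odinger equations
\begin{equation}\label{eq:schrod}
  -\psi''+U(r)\psi=E\psi
\end{equation}
are all solved by the same device. A gauge factor and a change of
variables $z=z(r)$ bring the solutions to the form
\begin{equation}\label{eq:form}
  \psi=\exp[\sigma(r;E)]\,\phi(z;E),
\end{equation}
where $\phi$ satisfies an equation of hypergeometric type,
\begin{equation}\label{eq:hyp}
  A(z)\phi_{zz}+B(z)\phi_z+C\phi=0,\qquad \deg A\le2,\quad\deg B\le1 .
\end{equation}
Building on work of Bose \cite{Bose}, Natanzon \cite{Nat} found all
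potentials that reduce in this way to the Gauss or the confluent equation.
Milson \cite{Mil} did the same for the whole class \eqref{eq:hyp}. The
answer is the family of \emph{generalized Natanzon potentials}
\begin{equation}\label{eq:nat}
  U=-\frac{S(t)}{R(t)}-\frac12\{t,r\},\qquad
  t'(r)=\frac{A(t)}{\sqrt{R(t)}},
\end{equation}
where $A,R,S$ are polynomials of degree at most $2$, and
$\{t,r\}=(t''/t')'-\frac12(t''/t')^2$ is the Schwarzian derivative.

This classification forbids $z$ to depend on the energy. The reason,
given in \cite{Mil}, is that any two second-order equations are related
by some change of variables, so that an unrestricted $z(r;E)$ admits
every potential. However, substitutions such as $r\sqrt E$ and
$(r+E)^{3/2}$ lie between the two extremes, and this suggests the
following question.

\begin{problem}\label{prob}
Find all potentials for which the solutions of \eqref{eq:schrod} have the
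form \eqref{eq:form}, with a change of variables $z(r;E)$ that depends
algebraically or meromorphically on the energy.
\end{problem}

To make this precise, let $U$ be holomorphic on a disc $D$, which may be
arbitrarily small. Let the energy be a non-constant holomorphic function
$E(\lambda)$ on a connected Riemann surface $X$. Two types of change of
variables will be considered.
\begin{itemize}
\item[(A)] $X$ is a disc in the $E$-plane, $z$ is holomorphic on
  $D\times X$, and $z$ and $E$ satisfy a non-trivial polynomial relation
  whose coefficients are holomorphic functions of $r$.
\item[(M)] $X$ is parabolic, and $z$ is meromorphic on $D\times X$.
\end{itemize}
In type (A) the branch points of $z$ in the $E$-plane may move with $r$.
In type (M), parabolic means that every subharmonic function on $X$ that
is bounded above is constant. The $E$-plane, the Riemann surface of an
algebraic function of $E$, and that of $\log E$ are parabolic, and they
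remain so when a closed discrete set is deleted.

The target equation can be more general than \eqref{eq:hyp}. A gauge
transformation puts any second-order equation with rational coefficients
into the canonical form $\phi_{zz}+I(z)\phi=0$. Singular points and
exponents will always refer to this form. For $N\ge3$, the equation has
\emph{class at most $N$} if, after a M\"obius change of $z$,
\begin{equation}\label{eq:class}
  I=T/A^2,\qquad \deg A\le N-1,\quad \deg T\le 2N-4
\end{equation}
(compare \cite{DIL}). The equations \eqref{eq:hyp} have class at most
$3$. Heun's equation and its confluent forms have class at most $4$.

An equation is \emph{polyhedral} if it is Fuchsian and the exponent
differences at its singular points are $1/n_j$, with integers $n_j\ge2$
such that $\sum(1-1/n_j)<2$. These are $\phi_{zz}=0$ and the equations
for which $(n_j)$ is $(n,n)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or
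$(2,3,5)$.

\begin{theorem}\label{thm:main}
Let $N\ge3$. Suppose that for uncountably many $\lambda\in X$ two
independent solutions of \eqref{eq:schrod} have the form \eqref{eq:form},
with a common gauge factor, with $z=z(r;\lambda)$, and with $\phi$
solving an equation of class at most $N$. This equation and the gauge
factor may depend on $\lambda$ in any way. Assume one of the following.
\begin{itemize}
\item[(a)] $z$ is of type {\rm(A)} and $N=3$.
\item[(b)] $z$ is of type {\rm(A)}, and each of the equations has an
  irregular singular point or an exponent difference outside $\QQ$.
\item[(c)] $z$ is of type {\rm(M)}, and none of the equations is
  polyhedral.
\end{itemize}
Then $U$ is given by \eqref{eq:nat}, with an energy-independent $t(r)$
and with complex polynomials satisfying $\deg A\le N-1$ and
$\deg R,\deg S\le 2N-4$. If $N=3$ and $U$ is real on a real interval,
then $t,A,R,S$ can be chosen real.
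\end{theorem}

An energy-independent $z$ is of type (A). Part (a) therefore contains the
classification of \cite{Mil}, and shows that algebraic dependence on the
energy adds nothing to it. Part (c) will come from a stronger statement,
Theorem \ref{thm:rigid}, which determines the change of variables itself.

Later treatments have kept the hypothesis of energy independence. It is
part of the formulation of Natanzon's problem by Derezi\'nski and Wrochna
\cite{DW}, and of the extensions to Heun equations in \cite{BWN} and
\cite{IK}. Two earlier results are close in spirit to the present one.
Ishkhanyan and Krainov \cite{IK} assume that $z$ is independent of $E$
and deduce that it is also independent of a coupling constant. Combot
\cite{Com} classifies the solvable potentials that are rational functions
of $r$. He allows energy-dependent arguments, and also combinations of
$\phi$ and $\phi_z$. Such combinations, which occur for Darboux
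transforms and for the potential of \cite{Ish}, lie outside
\eqref{eq:form} and are not considered here. On the other hand, nothing
is assumed here about $U$ beyond analyticity on a small disc.

Section \ref{sect:schwarz} restates Problem \ref{prob} as a Schwarzian
equation. Meromorphic dependence is treated in Section \ref{sect:mer},
and algebraic dependence is reduced to it in Section \ref{sect:alg}.
Section \ref{sect:ex} shows that neither parabolicity nor the polyhedral
exception can be dropped.

\section{The Schwarzian equation}\label{sect:schwarz}
Throughout, a prime denotes $\d/\d r$. The Liouville transformation based
on $z=f(x)$ replaces the Bose invariant $I(z)$ by its \emph{pull-back}
$$ f^*I=f_x^2\,I(f)+\tfrac12\{f,x\}, $$
and $(f\circ g)^*=g^*f^*$. Taking the Schwarzian derivative of the ratio
of two solutions shows that \eqref{eq:form} is equivalent to
\begin{equation}\label{eq:S}
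  z'^2I(z)+\tfrac12\{z,r\}=E-U .
\end{equation}

For $s\in\PP^1$ put $x_s=z-s$, or $x_s=1/z$ if $s=\infty$. Let $m_s\ge0$
be the order of the pole of $I\,\d z^2$ at $s$. The point is singular if
$m_s>0$, and irregular if $m_s>2$. If $m_s\le2$, then the invariant in
the coordinate $x_s$ is $(1-\theta_s^2)/(4x_s^2)+O(1/x_s)$, and
$\theta_s$ is the exponent difference. Suppose that $f$ takes the value
$s$ with multiplicity $\mu$ at some point. The data $m,\theta$ of $f^*I$
at that point then satisfy
\begin{equation}\label{eq:local}
\begin{aligned}
  &m-2=\mu(m_s-2) &&\text{if } m_s>2,\\
  &m\le2,\quad \theta=\pm\mu\theta_s &&\text{if } m_s\le2,
\end{aligned}
\end{equation}
and $m=m_s$ if $\mu=1$.

Put $d(I)=\sum_s\lceil m_s/2\rceil$. Counting poles shows that
\eqref{eq:class} implies $d(I)\le N$. Conversely, if $d(I)\le N$, one
obtains \eqref{eq:class} by moving a singular point, if there is one, to
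infinity and taking
\begin{equation}\label{eq:A}
  A=\prod_{s\ne\infty}(z-s)^{\lceil m_s/2\rceil}.
\end{equation}

\begin{lemma}\label{lem:quot}
Let $F$ and $I$ be rational functions, with $F$ non-constant, and let
$N\ge3$. If $d(F^*I)\le N$, then $d(I)\le N$.
\end{lemma}
\begin{proof}
The quadratic differentials with a pole of order at most
$\lceil m_s/2\rceil$ at each $s$ form a space of dimension
$\max(d(I)-3,0)$. It suffices to show that $F$ pulls this space back into
the corresponding space for $F^*I$. There is nothing to check at points
of multiplicity $1$. At a point of multiplicity $\mu\ge2$ over $s$, the
pulled-back differential has a pole of order at most
$\mu(\lceil m_s/2\rceil-2)+2$. If $m_s\le2$, this number is not positive.
If $m_s>2$, it is at most $\mu(m_s-2)/2+1=m/2$.
\end{proof}

The next lemma is the Bose--Natanzon argument, together with a remark on
real forms.

\begin{lemma}\label{lem:pencil}
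Let $t(r)$ be non-constant. Suppose that for infinitely many $E$ one has
$t^*I_E=E-U$, with $I_E$ rational and $d(I_E)\le N$. Then the conclusions
of Theorem \ref{thm:main} hold.
\end{lemma}
\begin{proof}
Comparing two values of $E$ gives $I_E=EI_1+I_0$, where $I_0$ and $I_1$
are rational and $I_1(t)=t'^{-2}$. For all but finitely many $E$, the
pole order of $I_E\,\d t^2$ at every point is the larger of the pole
orders of $I_0\,\d t^2$ and $I_1\,\d t^2$. Apply the normalization
\eqref{eq:A} to one such $I_E$. Then $I_1=R/A^2$ and $I_0=S/A^2$ with the
required degrees, and \eqref{eq:nat} follows.

Now let $N=3$ and let $U$ be real. A constant $U$ is obtained from $t=r$,
so assume that $U$ is non-constant. Both $U$ and $U'^2$ are rational in
$t$. The real curve traced by $(U,U'^2)$ therefore has genus zero, and it
has infinitely many real points. Hence $\RR(U,U'^2)=\RR(t_0)$, where
$t_0=F(t)$ for some rational $F$. This field contains
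$t_0'^2=U'^2/(\d U/\d t_0)^2$, and so it contains $\{t_0,r\}$. In the
coordinate $t_0$, therefore, $I_0$ and $I_1$ are real rational functions.
By Lemma \ref{lem:quot} one still has $d\le3$. If $d=3$, there is a real
singular point, and a real M\"obius transformation moves it to infinity.
If $d\le2$, no point needs to be moved. In both cases \eqref{eq:A} is
real.
\end{proof}

It remains to control the dependence of the target equation on $\lambda$.

\begin{lemma}\label{lem:coeff}
Under the hypotheses of Theorem \ref{thm:main}, equation \eqref{eq:S}
holds on $D\times X$ with a rational function $I$ whose coefficients are
meromorphic on $X$. For type {\rm(A)} they are algebraic functions of
$E$. The given invariants are the values $I_\lambda$ of $I$, with
countably many exceptions.
\end{lemma}
\begin{proof}
Put $H=(E-U-\frac12\{z,r\})/z'^2$. For some $n$, the functions $z^j$ and
$Hz^j$, $0\le j\le n$, are linearly dependent on uncountably many fibres
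$D\times\{\lambda\}$. Their Wronskian with respect to $r$ is meromorphic
on $D\times X$ and vanishes on uncountably many fibres, so it vanishes
identically. Hence the functions are linearly dependent over the
constants of any differential field containing them. Since $z'\neq0$, the
relation must involve $H$, and it gives $H=I(z)$.

For type (M), use the field of meromorphic functions on $D\times X$. For
type (A), use the field generated by $z$, $E$ and the meromorphic
functions of $r$. Its constants are algebraic over $\CC(E)$. The last
assertion holds because \eqref{eq:S} determines $I$ on each fibre where
$z$ is non-constant.
\end{proof}

In particular, $I$ has class at most $N$. Constant potentials are of the
form \eqref{eq:nat}, so in the next two sections $U$ is assumed to be
non-constant.

\section{Meromorphic dependence on the energy}\label{sect:mer}
This section is devoted to the following result.

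\begin{theorem}\label{thm:rigid}
Let $U$ be non-constant, and let $z$ be of type {\rm(M)} and satisfy
\eqref{eq:S}. Suppose that $I$ is rational in $z$, with coefficients
meromorphic on $X$, and that $I_\lambda$ is non-polyhedral for
uncountably many $\lambda$. Then there are a function $t(r)$ and M\"obius
transformations $M_\lambda$ such that one of the following holds on an
open subset of $D\times X$.
\begin{itemize}
\item[(i)] $z=M_\lambda(t)$.
\item[(ii)] $z=M_\lambda\big((t-c(\lambda))^n\big)$ with $n=2$ or $3$,
  and the invariant in the coordinate $t$ is a polynomial of degree at
  most $2$.
\item[(iii)] $z=M_\lambda\big(\cosh(t+b(\lambda))\big)$, the invariant in
  the coordinate $t$ is $\alpha\e^{jt}+\beta\e^{-jt}+\gamma$ for a fixed
  integer $j>0$, and $d(I)\ge4$.
\end{itemize}
\end{theorem}

The proof follows the pattern of Picard's theorem. It produces a function
of $\lambda$ that is bounded, and therefore constant. When the singular
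points define a hyperbolic orbifold, the bound comes from the
Schwarz--Pick lemma. In the remaining cases it comes from the next two
lemmas. The second of them uses the rescaling idea of Zalcman \cite{Zal}.

\begin{lemma}\label{lem:half}
There is an $\varepsilon>0$ with the following property. Let $J$ be
entire, and let $w$ be holomorphic on the closed disc
$|r-r_0|\le10/|k|$, with $|w''/w'-k|\le\varepsilon|k|$ there. Then
$Q=w'^2J(w)$ satisfies $|Q(r_0)|\le\frac12\max|Q|$, the maximum being
taken over that disc.
\end{lemma}
\begin{proof}
After affine changes of $r$ and $w$ one may assume that $r_0=0$, $k=1$
and $w(0)=w'(0)=1$. For small $\varepsilon$, both $w$ and $w'$ are
uniformly close to $\e^r$. Apply Rouch\'e's theorem on the discs
$|r-2-\mathrm{i}\vartheta|\le1$, $|\vartheta|\le\pi$. It shows that every
value on the circle $|w|=\e^2$ is attained at a point where $|w'|\ge2$.
Hence $|J|\le\frac14\max|Q|$ on this circle. By the maximum principle the
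same bound holds for $J(1)=Q(0)$.
\end{proof}

\begin{lemma}\label{lem:blow}
Let $J_n$ be entire, let $w_n$ be holomorphic and locally injective on
$D$, and suppose that $w_n^*J_n=E_n-U$ with $E_n\in\CC$. Put
$p_n=w_n''/w_n'$ and
\begin{equation}\label{eq:Q}
  Q_n=w_n'^2J_n(w_n)=E_n-U-\tfrac12p_n'+\tfrac14p_n^2 .
\end{equation}
If the sequence $p_n$ is not locally bounded, then along a subsequence
$Q_n\to0$ and $p_n'\to0$ locally uniformly.
\end{lemma}
\begin{proof}
Pass to a subsequence with $|p_n(r_n)|\to\infty$, where the $r_n$ lie in
a compact subset of $D$. Put $\varepsilon_n=|p_n(r_n)|^{-1/2}$. Let
$\hat r_n$ maximize $(\varepsilon_n-|r-r_n|)\,|p_n(r)|$ on
$|r-r_n|\le\varepsilon_n$, and put
$$ k_n=p_n(\hat r_n),\qquad
   \hat\varepsilon_n=\varepsilon_n-|\hat r_n-r_n| . $$
Then $|k_n|\ge|p_n(r_n)|$ and $\hat\varepsilon_n|k_n|\to\infty$, and
$|p_n|\le2|k_n|$ on $|r-\hat r_n|\le\hat\varepsilon_n/2$. By the theorems
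of Montel and Liouville, $p_n(\hat r_n+y/k_n)/k_n\to1$ locally uniformly
for $y\in\CC$. Therefore
$$ Q_n/k_n^2=E_n/k_n^2+\tfrac14+o(1)
   \quad\text{on } |r-\hat r_n|\le10/|k_n| . $$
Lemma \ref{lem:half} now forces $E_n/k_n^2\to-\frac14$. In particular,
$$ |p_n(r_n)|\le(2+o(1))|E_n|^{1/2}. $$

The same reasoning applies to the points where $|p_n|$ attains its
maximum on any larger compact set. Hence the functions $p_n/k_n$ form a
normal family whose limits are bounded by $1$. They equal $1$ at
$\hat r_n$, so the maximum principle gives $p_n/k_n\to1$ locally
uniformly on $D$.

For large $n$, Lemma \ref{lem:half} thus applies with $k=k_n$ at every
point of any given compact set. By \eqref{eq:Q}, $Q_n=O(|k_n|^2)$ on
compact sets. Starting from a smaller compact set, the lemma can be
applied in succession a number of times proportional to $|k_n|$. This
gives $Q_n=O(|k_n|^22^{-c|k_n|})$ there, with $c>0$. Hence $Q_n\to0$
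locally uniformly.

Finally, differentiating \eqref{eq:Q} gives
$$ p_n'=(p_n''+2U'+2Q_n')/p_n . $$
Cauchy's estimates give $p_n''=O(|k_n|)$, so $p_n'=O(1)$. Then
$p_n''=O(1)$, and so $p_n'=O(1/|k_n|)$. All of these bounds are locally
uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Shrink $D$, pass to a finite branched cover of $X$, and delete a closed
discrete set. These operations preserve parabolicity. They allow one to
assume that $z\colon D\times X\to\PP^1$ is holomorphic and non-constant
on each fibre, and that the singular points $s_j(\lambda)$ of $I_\lambda$
are distinct, holomorphic in $\lambda$, and of constant pole order.

Give $s_j$ the weight $n_j=n$ if it is a regular singular point whose
exponent difference is identically $\pm1/n$, for an integer $n\ge2$.
Otherwise give it the weight $n_j=\infty$. Then the following holds for
every $\lambda$.
\begin{itemize}
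\item[($*$)] The map $z(\cdot\,;\lambda)$ omits the points of infinite
  weight, takes the other values $s_j(\lambda)$ only with multiplicity
  $n_j$, and is locally injective elsewhere.
\end{itemize}
Indeed, let a value $s$ be taken with multiplicity $\mu$. Since $E-U$ is
holomorphic, \eqref{eq:local} shows that $s$ is not irregular, that
$\mu\theta_s=\pm1$, and that $\mu=1$ exactly when $s$ is non-singular. If
$s=s_j(\lambda)$, then by Rouch\'e's theorem the value $s_j$ is also
taken on all nearby fibres. The holomorphic function $\theta_{s_j}^2$
thus has only countably many values near $\lambda$, so it is constant.
This proves ($*$).

Put $\chi=2-\sum(1-1/n_j)$. The rest of the proof depends on the sign of
$\chi$.

\medskip\noindent{\em Case 1.} $\chi<0$.

Replace the infinite weights by integers so large that $\chi$ stays
negative. Let $\pi_\lambda\colon\DD\to\PP^1$ be the universal covering
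branched to order $n_j$ over $s_j(\lambda)$, where $\DD$ is the unit
disc, and let $\Gamma_\lambda$ be its Fuchsian group. By ($*$), one has
$z=\pi_\lambda\circ w_\lambda$ with $w_\lambda\colon D\to\DD$ locally
injective. By the Schwarz--Pick lemma the function
$$ h(r,\lambda)=\log\frac{|w_\lambda'|}{1-|w_\lambda|^2} $$
is bounded above for each fixed $r$.

The function $h$ is also subharmonic in $\lambda$. This rests on the
following known fact: in a holomorphic family of compact Riemann surfaces
of genus at least $2$, the logarithm of the density of the hyperbolic
metric of the fibres, taken in any local fibre coordinate, is
plurisubharmonic on the total space. See \cite{Wol}, or the
semi-positivity of the relative canonical bundle in \cite[\S4]{Sch}.

To apply it, fix $\lambda_0$ and a torsion-free normal subgroup of finite
index in $\Gamma_{\lambda_0}$. The subgroup defines a compact surface of
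genus at least $2$ that covers $\PP^1$, branched to order $n_j$ over
$s_j(\lambda_0)$. Moving the branch points gives a holomorphic family of
such surfaces near $\lambda_0$. By ($*$) and the Weierstrass preparation
theorem, $z-s_j$ is locally the $n_j$-th power of a holomorphic function
of $(r,\lambda)$, in a coordinate where $s_j$ is finite. Hence $z$ lifts
locally to a holomorphic map into the family, with non-vanishing
$r$-derivative. Up to a constant, $h$ is the logarithm of the density of
the metric induced by this lift, so it is plurisubharmonic.

Since $X$ is parabolic, $h$ does not depend on $\lambda$. The maps
$w_\lambda$ then induce the same metric, and so they differ by
automorphisms of $\DD$. Absorbing these into $\pi_\lambda$, one has
$z=\pi_\lambda\circ w$ with a single $w$.

Near a generic point, $\tau_\lambda=w\circ z(\cdot\,;\lambda)^{-1}$ is a
branch of $\pi_\lambda^{-1}$ that is holomorphic in $(z,\lambda)$. Its
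Schwarzian derivative is a rational quadratic differential with at most
double poles at the $s_j(\lambda)$, so its coefficients are holomorphic
in $\lambda$. The monodromy of $\tau_\lambda$ along a fixed loop is
therefore holomorphic in $\lambda$. It lies in the automorphism group of
$\DD$, which is a real form of $PGL_2(\CC)$, and so it is constant. Thus
$\Gamma_\lambda=\Gamma_{\lambda_0}$ near $\lambda_0$. This means that
$\pi_\lambda=M_\lambda\circ\pi_{\lambda_0}$, and (i) holds.

\medskip\noindent{\em Case 2.} $\chi\ge0$.

If some weight is infinite, then the list of weights is one of
$$ (\infty),\qquad(n,\infty),\qquad(\infty,\infty),\qquad(2,2,\infty). $$
Normalize the singular points by a M\"obius transformation depending on
$\lambda$, deleting a further discrete set if necessary. The universal
branched covering $\pi\colon\CC\to\PP^1$ is then, respectively,
$$ \pi(w)=w,\qquad w^n,\qquad \e^w,\qquad\cosh w . $$
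If all weights are finite, then $\chi=0$, because $I$ is not polyhedral.
In that case $\pi$ is an elliptic function, which may depend on
$\lambda$.

By ($*$), $z=\pi\circ w$ on each fibre, with $w$ holomorphic and locally
injective. The function $J_\lambda=\pi^*I_\lambda$ is entire. Indeed, the
substitution $x=v^n$ pulls $(1-n^{-2})/(4x^2)+O(1/x)$ back to
$O(v^{n-2})$. The function
$$ p=\frac{w''}{w'}=\frac{z''}{z'}
   +\sum_{s_j\neq\infty}\Big(\frac1{n_j}-1\Big)\frac{z'}{z-s_j} $$
is meromorphic on $D\times X$ and holomorphic on each fibre, so it is
holomorphic.

By Lemma \ref{lem:blow} and Cauchy's estimates, every sequence of
functions $p'(\cdot\,;\lambda_n)$ has a locally bounded subsequence.
Hence $p'(r;\cdot)$ is bounded on $X$, and $p'$ does not depend on
$\lambda$. If the functions $p(\cdot\,;\lambda)$ were not locally
bounded, then Lemma \ref{lem:blow} would give $p'=0$, and \eqref{eq:Q}
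would give $U'=-Q_n'\to0$. This has been excluded. Therefore $p(r;\cdot)$
is bounded too, and $p$ does not depend on $\lambda$.

Choose $t(r)$ with $t''/t'=p$. Then $w=a(\lambda)t+b(\lambda)$, and the
invariant in the coordinate $t$ is
\begin{equation}\label{eq:P}
  P_E(t)=a^2J_\lambda(at+b)=EP_1(t)+P_0(t),\qquad P_1(t)=t'^{-2}.
\end{equation}
If $P_E$ were constant in $t$ for two values of $E$, then $P_0$ and $P_1$
would be constant, and so would $U$. This rules out the case of an
elliptic $\pi$, where $J_\lambda$ is entire and doubly periodic. For the
other four cases, restrict $\lambda$ to a small disc on which $E$ is a
coordinate, $a$ and $b$ are holomorphic, and $P_E$ is non-constant. If
$\pi(w)=w$, then (i) already holds.

Suppose that $\pi$ is $\e^w$ or $\cosh w$. Then $J_\lambda$ is a Laurent
polynomial in $\e^w$, so $P_E$ is a sum of exponentials whose frequencies
are integer multiples of $a$. By \eqref{eq:P} these frequencies lie in a
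fixed finite set. Hence $a$ is constant, and one may take $a=1$. If
$\pi=\e^w$, or if $b$ is constant, then (i) holds with a new $t$.

Otherwise write $P_E=\sum_{j\ge0}c_j(\lambda)\cosh j(t+b)$. For $j>0$ the
functions $c_j\e^{\pm jb}$ are affine in $E$. So if $c_j\not\equiv0$,
then $\e^{2jb}$ is a rational function of $E$ of degree one. Comparing
degrees shows that this can hold for only one $j>0$. Moreover, $I$ is
singular at $\pm1$ and irregular at $\infty$, so $d(I)\ge4$. This is
(iii).

Finally, suppose that $\pi=w^n$, and put $c=-b/a$, so that
$z=a^n(t-c)^n$. If $c$ is constant, then (i) holds with a new $t$. Assume
that $c$ is not constant. The function $P_E$ is a polynomial, of generic
degree $m\ge1$, and it contains only powers $(t-c)^j$ with
$j\equiv-2\pmod n$. Its two leading coefficients, $\gamma$ and
$-mc\gamma$, are linearly independent affine functions of $E$. Hence
every coefficient of $P_E/\gamma$ is an affine function of $c$.

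If $m\ge3$, then differentiating $P_E/\gamma$ with respect to $t$ a total
of $m-3$ times gives a constant multiple of
$$ (t-c)^3+\gamma_1(t-c)+\gamma_0 . $$
Thus $3c^2+\gamma_1$ and $c^3+\gamma_1c-\gamma_0$ are both affine in $c$.
This is impossible for $n\ge3$, where $\gamma_1=0$, and also for $n=2$,
where $\gamma_0=0$. So $m\le2$, and $n$ divides $m+2$. For $n=4$ one
would have $P_E/\gamma=(t-c)^2$, which is not affine in $c$. Therefore
(ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:coeff}, Theorem \ref{thm:rigid} applies. In (i) the
invariant in the coordinate $t$ has the same class as $I$. In (ii) it has
class at most $3$. In (iii) one has $N\ge4$, and the invariant in the
coordinate $y=\e^{jt}$ is
$$ \frac{\alpha y+\beta/y+\gamma+j^2/4}{j^2y^2}, $$
which has class at most $4$. In each case Lemma \ref{lem:pencil}
completes the proof.
\end{proof}

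\section{Algebraic dependence on the energy}\label{sect:alg}
A change of variables of type (A) need not be single-valued on any
product of a disc with a parabolic surface, because its branch points may
move with $r$. The aim of this section is to find a rational function of
$z$ that has no such branch points.

Let $\cM$ be an algebraic closure of the field of meromorphic functions
on $D$. Finitely many elements of $\cM$ can always be realized as
functions on a smaller disc. Let $\Omega$ be an algebraic closure of
$\cM(E)$, and let $\kappa\subset\Omega$ be the algebraic closure of
$\CC(E)$. Every $\CC$-linear derivation $\delta$ of $\cM$ extends
uniquely to $\Omega$ with $\delta E=0$, and the extension annihilates
$\kappa$. The constants of $\d/\d r$ are $\CC$ in $\cM$, and $\kappa$ in
$\Omega$.

By Lemma \ref{lem:coeff}, $z\in\Omega$ solves \eqref{eq:S} with an $I$
whose coefficients lie in $\kappa$. Formula \eqref{eq:local} and Lemma
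\ref{lem:quot} are algebraic, and hold over $\kappa$. Let
$\Sigma\subset\PP^1(\kappa)$ consist of $\infty$ and the singular points
of $I$.

Let $K\subset\Omega$ be a finite extension of $\cM(E)$ containing the
finitely many elements under discussion. It is the function field of a
curve over $\cM$, so an element of $K$ without poles lies in $\cM$. At a
place where $E$ has the value $E_0$, the elements of $K$ are Puiseux
series in $E-E_0$, or in $1/E$ if $E_0=\infty$, with coefficients in
$\cM$. Let $\nu(f)\in\QQ$ denote the leading exponent of $f$.

Call the place \emph{fixed} if $E_0\in\CC\cup\{\infty\}$. There the
derivations act on the coefficients only. A coefficient annihilated by
$\d/\d r$ lies in $\CC$, and so it is annihilated by every $\delta$.
Hence
\begin{equation}\label{eq:fixed}
  \nu(\delta f)\ge\nu(f')\ge\nu(f)\qquad\text{at a fixed place.}
\end{equation}
The other places will be called \emph{movable}. There $E_0'\neq0$, and
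termwise differentiation gives
\begin{equation}\label{eq:mov}
  \frac{f'}{f}=-\nu(f)\,\eta+(\text{terms with }\nu>-1),\qquad
  \eta=\frac{E_0'}{E-E_0}.
\end{equation}
In particular, non-zero elements of $\kappa$ have $\nu=0$ at a movable
place.

\begin{lemma}\label{lem:mov}
At a movable place one of the following holds.
\begin{itemize}
\item[(1)] $\nu(x_s)>0$ for some $s\in\Sigma$. In this case $s$ is not
  irregular, and $\theta_s\,\nu(x_s)=\pm1$.
\item[(2)] $\nu(z)\ge0$, $\nu(z-s)=0$ for all finite $s\in\Sigma$, and
  $\nu(z')=0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\nu(x')=\mu-1$, then \eqref{eq:mov}, applied to $x'$, gives
$$ \{x,r\}=\tfrac12(1-\mu^2)\eta^2+(\text{terms with }\nu>-2). $$
Suppose that $\mu=\nu(x_s)>0$ for some $s\in\Sigma$, and write
\eqref{eq:S} in the coordinate $x_s$. Its right side has $\nu\ge0$. If
$s$ were irregular, then the first term on the left would have $\nu<-2$,
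and could not be cancelled. So $s$ is not irregular, and the coefficient
of $\eta^2$ on the left is
$$ \tfrac14\mu^2(1-\theta_s^2)+\tfrac14(1-\mu^2)
   =\tfrac14(1-\mu^2\theta_s^2). $$
This element of $\kappa$ must have $\nu>0$, so it is zero.

If there is no such $s$, then the first two assertions of (2) hold, and
$\nu(I(z))\ge0$. By \eqref{eq:mov}, $\nu(z')=\mu-1$ with $\mu>0$. Thus
$\nu(z'^2I(z))>-2$, and the coefficient of $\eta^2$ in \eqref{eq:S} gives
$\mu=1$.
\end{proof}

The next lemma shows that a single function of $r$ accounts for all of
the $r$-dependence of $z$. As in \cite{Ax}, algebraic dependence is
detected by means of auxiliary derivations.

\begin{lemma}\label{lem:t}
There is a $t\in\cM$ such that $z$ is algebraic over $\kappa(t)$.
\end{lemma}
\begin{proof}
Let $\delta$ be a $\CC$-linear derivation of $\cM$, and consider
$\delta z/z'\in K$. By \eqref{eq:fixed} it has no pole at a fixed place.

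At a movable place, subtract $(\delta E_0/E_0')\,\d/\d r$ from $\delta$.
This changes $\delta z/z'$ by an element of $\cM$. The new $\delta$ acts
on the coefficients only, so $\nu(\delta f)\ge\nu(f)$. In case (1) of
Lemma \ref{lem:mov}, $\delta z/z'=\delta x_s/x_s'$ has $\nu\ge1$. In case
(2) it has $\nu\ge0$. Thus $\delta z/z'$ has no poles at all, and it lies
in $\cM$.

Choose a fixed place, and let $t$ be the first non-constant coefficient
in the expansion of $z$ there. Evaluating at this place gives
$$ \delta z/z'=\delta t/t' $$
for every $\delta$. So $\delta t=0$ implies $\delta z=0$. Extend $t$ to a
transcendence basis $t,t_i$ of $\cM$ over $\CC$. Then
$\partial z/\partial t_i=0$ for all $i$. Consequently the minimal
polynomial of $z$ over $\CC(E,t,t_i)$ does not involve the $t_i$.
\end{proof}

Let $\cM\kappa\subset\Omega$ denote the field generated by $\cM$ and
$\kappa$. Its elements are unbranched at movable places. Each of them is
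meromorphic on the product of a disc with a compact Riemann surface over
the $E$-sphere, and is therefore of type (M).

\begin{lemma}\label{lem:desc}
Suppose that $I$ has an irregular singular point or an exponent
difference outside $\QQ$. Then there are rational functions $F$ and
$\tilde I$ over $\kappa$, with $F$ non-constant, such that
$F(z)\in\cM\kappa$ and $I=F^*\tilde I$.
\end{lemma}
\begin{proof}
The first step is to attach a rational number $\beta_s$ to every point
$s$. If $I$ has irregular points, put $\rho_s=m_s-2$ at these points and
$\rho_s=0$ elsewhere. Otherwise fix an exponent difference
$\theta\notin\QQ$, and put $\rho_s=|\theta_s/\theta|$ if
$\theta_s/\theta\in\QQ$, and $\rho_s=0$ if not. Define
$$ \beta_s=\begin{cases}
   |\theta_s| &\text{if } m_s\le2\text{ and }\theta_s\in\QQ,\\
   c\rho_s &\text{otherwise.}\end{cases} $$
Non-singular points have $\beta_s=1$. Since $\sum\rho_s>0$, one can
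choose $c\in\QQ$ so that $\sum_s(\beta_s-1)=-2$. Put
$$ \omega=\prod_{s\ne\infty}(z-s)^{\beta_s-1}\,\d z,\qquad
   g(z)=\sum_{s\ne\infty}\frac{\beta_s-1}{z-s}. $$
A suitable power $\omega^n$ is a rational $n$-differential. It has order
$n(\beta_s-1)$ at every $s$, including $\infty$. The logarithmic
derivative of $\omega/\d r$ is
$$ p=z''/z'+g(z)z' . $$

The second step is to show that $p\in\cM\kappa$. An automorphism of
$\Omega$ over $\cM\kappa$ commutes with $\d/\d r$, and so it sends $z$ to
another solution $\hat z$ of \eqref{eq:S}. By Lemma \ref{lem:t}, both $z$
and $\hat z$ are algebraic over $\kappa(t)$. Hence $\kappa(z,\hat z)$ is
the function field of a complete smooth curve over $\kappa$.

Let $v$ be a local parameter at a point of this curve. Suppose that $z$
and $\hat z$ take the values $s$ and $\hat s$ there, with multiplicities
$\mu$ and $\hat\mu$. The pull-backs of $I$ to $v$ along $z$ and along
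$\hat z$ coincide, because both equal $(E-U-\frac12\{v,r\})/v'^2$. By
\eqref{eq:local} and the definition of $\beta_s$, it follows that
$\mu\beta_s=\hat\mu\beta_{\hat s}$. The two pull-backs of $\omega^n$
therefore have the same order, $n(\mu\beta_s-1)$, at every point. Their
ratio lies in $\kappa$, so the automorphism fixes $p$. Hence
$p\in\cM\kappa$.

The third step is to show that $p\in\cM$. Being a logarithmic derivative,
$p$ has no pole at a fixed place, by \eqref{eq:fixed}. At a movable place
Lemma \ref{lem:mov} gives $\nu(\omega/\d r)=0$. This is immediate in case
(2), and in case (1) the exponent is $\beta_s\nu(x_s)-1=0$. Hence
$\nu(p)>-1$ by \eqref{eq:mov}. Since $p\in\cM\kappa$, the number $\nu(p)$
is an integer. Thus $p$ has no poles, and $p\in\cM$.

Now put $q=I-\frac12g_z+\frac14g^2$ and
$V=U+\frac12p'-\frac14p^2\in\cM$. Equation \eqref{eq:S} becomes
$q(z)z'^2=E-V$. Differentiating this and eliminating $z'$ and $z''$ gives
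$$ \frac{(q_z-2gq)^2}{q^3}=\frac{\big(V'+2p(E-V)\big)^2}{(E-V)^3}. $$
The left side lies in $\kappa(z)$, and the right side lies in $\cM(E)$.
Suppose that they lay in $\kappa$. If $V'\ne0$, the right side would have
a pole at the movable place $E=V$. Hence $V$ would be constant, and the
right side would be $4p^2/(E-V)$. Then $p$ would be constant, and so
would $U$, which has been excluded.

The field $\kappa(z)\cap\cM\kappa$ is therefore larger than $\kappa$. By
L\"uroth's theorem it equals $\kappa(\zeta)$ for some non-constant
$\zeta=F(z)$. By the chain rule,
$$ \frac{E-U-\frac12\{\zeta,r\}}{\zeta'^2}
   =\frac{I(z)-\frac12\{F,z\}}{F_z^2}. $$
This element also lies in $\kappa(z)\cap\cM\kappa$, so it equals
$\tilde I(\zeta)$ for some rational $\tilde I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
In (b), the hypothesis of Lemma \ref{lem:desc} holds by Lemma
\ref{lem:coeff}. In (a) it holds automatically. Otherwise $I$ would be
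Fuchsian, with at most three singular points and with rational exponent
differences. After a M\"obius transformation over $\kappa$ one would have
$$ I=\frac{c_0}{z^2}+\frac{c_1}{(z-1)^2}+\frac{c_2}{z(z-1)},
   \qquad c_i\in\QQ . $$
The left side of \eqref{eq:S} would then be a polynomial over $\QQ$ in
$z'/z$, $z'/(z-1)$, $z''/z'$ and $(z''/z')'$. By \eqref{eq:fixed} it
would have no pole at $E=\infty$, whereas $E-U$ does have one.

Thus Lemma \ref{lem:desc} applies in both cases. The function
$\zeta=F(z)$ is of type (M), and $\zeta^*\tilde I=E-U$. By Lemma
\ref{lem:quot}, $\tilde I$ has class at most $N$. By \eqref{eq:local} it
has an irregular point or an exponent difference outside $\QQ$. Hence
only countably many of its specializations are polyhedral, and part (c)
applies to $\zeta$.
\end{proof}

\section{Examples and exceptional cases}\label{sect:ex}

\noindent{\em The alternatives in Theorem \ref{thm:rigid}.}
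Alternative (ii) occurs with $n=2$ for Milson's potentials with $A=1$.
Their eigenfunctions are confluent hypergeometric functions of a multiple
of $(t-c)^2$, where $c$ depends on the energy \cite[\S5]{Mil}. It occurs
with $n=3$ for
$$ U=-r,\qquad z=(r+E)^3,\qquad I=\frac{z+2}{9z^2}. $$
Alternative (iii) occurs for $U=-16r^{-4}-\frac14r^{-2}$. With
$r=2\e^{t/2}$, the invariant is
$$ E\e^t+\e^{-t}=2\sqrt E\,\cosh\big(t+\tfrac12\log E\big). $$
This is the familiar reduction of the inverse quartic potential to
Mathieu's equation.

\medskip\noindent{\em The polyhedral equations.}
For a polyhedral equation, $z$ is a rational function $\pi$ of the ratio
of two solutions \cite{Schw}. Let $U$ be arbitrary, and let
$\psi_1,\psi_2$ be independent solutions of \eqref{eq:schrod} whose
initial data do not depend on $E$. They are entire in $E$. Hence
$z=\pi(\psi_1/\psi_2)$ is of type (M), with $X=\CC$, and it solves
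\eqref{eq:S}. So each polyhedral equation admits every potential, and the
list of exceptions in Theorem \ref{thm:main}(c) cannot be shortened.

\medskip\noindent{\em Parabolicity.}
It is not enough for $z$ to be holomorphic at all large energies.
Consider the Lam\'e potential $U=2\wp(r)$ on a small disc away from the
poles, and use Hermite's classical substitution
$$ z(r;E)=\int_{r_0}^r\frac{\d r}{E+\wp(r)} . $$
It is holomorphic for all sufficiently large $|E|$, including $E=\infty$.
The identities $\wp'^2=4\wp^3-g_2\wp-g_3$ and $\wp''=6\wp^2-\frac12g_2$
show that \eqref{eq:S} holds with
$$ I=E^3-\tfrac14g_2E+\tfrac14g_3 . $$
This is constant in $z$. The target equation is therefore of
hypergeometric type, and it is not polyhedral for large $|E|$.

Nevertheless, $U$ is not a generalized Natanzon potential. If it were,
then $\wp$ would be a rational function of $t$, and
$$ \frac{R(t)}{A(t)^2}\,\d t^2=\d r^2
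   =\frac{\d\wp^2}{4\wp^3-g_2\wp-g_3}. $$
The right side has only simple poles on the $\wp$-sphere, and hence also
on the $t$-sphere. A non-zero quadratic differential on the sphere with
only simple poles has at least four of them. The left side has at most
three poles, which is a contradiction.

\medskip\noindent{\em A remaining case.}
For equations of hypergeometric type, Theorem \ref{thm:main} and the
polyhedral examples settle Problem \ref{prob} for both types of
dependence. For $N\ge4$ one case is not settled. It is that of an
algebraic $z$ with moving branch points, and a Fuchsian equation all of
whose exponent differences are rational.

Lemma \ref{lem:t} still gives a weaker conclusion there. The invariant
$(E-U-\frac12\{t,r\})/t'^2$ is algebraic over $\kappa(t)$, so every
$\delta$ with $\delta t=0$ annihilates both of its coefficients as a
polynomial in $E$. Hence $t'$, and then $U$ and $U'$, are algebraic over
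$\CC(t)$. In particular, $U$ and $U'$ satisfy a polynomial relation with
constant coefficients.

\end{document}
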